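\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The BN map beyond slope two]{The boundary of the Brill-Noether map beyond slope two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mercat, a semistable bundle of rank $n$, degree $d<2n$ and with $k>n$ sections on a curve of genus $g$ satisfies $d-n\ge g(k-n)$. We show that, on a very general curve, this inequality holds up to a factor $1-o(1)$ for all ranks and all slopes up to $g^{o(1)}$. This determines asymptotically the top boundary of the Brill-Noether map in that range. The proof rests on a reciprocity theorem for twisted Brill-Noether loci which is valid on every curve. As a further consequence, the equality of all the Clifford indices of a curve implies the small slope part of Mercat's conjecture.
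\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
This paper is concerned with the largest number of sections of a semistable bundle on a curve when the slope is given and the rank is unrestricted. The answer is known for slopes at most $2$ \cite{bgn,m1,m2}. For larger slopes on a general curve of large genus, there are several constructions, among them those of Brambila-Paz and Newstead \cite{bpn1,bpn2}, and there is an upper bound due to Feyzbakhsh and Li \cite{fl}, but these differ already in the first non-trivial term. We determine this term for every fixed slope, and also for slopes growing slowly with the genus. We write BN for Brill-Noether.

Let $C$ be a smooth irreducible complex projective curve of genus $g\ge2$. Denote by $M(n,d)$ and $\widetilde M(n,d)$ the moduli spaces of stable and semistable bundles of rank $n$ and degree $d$. A bundle $E_2$ on $C$ determines the \textit{twisted BN loci} (see \cite{hhn,bpn1})
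\begin{align*}
B(n,d,k)(E_2)&:=\{E\in M(n,d)\,|\,h^0(E\otimes E_2)\ge k\},\\
\widetilde B(n,d,k)(E_2)&:=\{[E]\in \widetilde M(n,d)\,|\,h^0(\gr E\otimes E_2)\ge k\}.
\end{align*}
For $E_2=\cO_C$, these are the standard loci $B(n,d,k)$ and $\widetilde B(n,d,k)$, whose expected dimension is
\[\beta(n,d,k):=n^2(g-1)+1-k(k-d+n(g-1)).\]
The \textit{BN map} records each non-empty locus $\widetilde B(n,d,k)$ as the point $(\mu,\lambda)=(d/n,k/n)$. We describe its top boundary by the function
\begin{equation}\label{eqLambda}
\Lambda_C(\mu):=\sup\left\{\left.\frac{h^0(E)}{\rk E}\,\right|\,E\text{ semistable of slope}\le\mu\right\}.
\end{equation}
The problem of finding this boundary was posed by Mercat (see \cite[Section 3]{n}).

For $1\le\mu<2$, the boundary is the line $\lambda=1+\frac{\mu-1}g$ on every curve \cite{m1}. For $2<\mu<4$ and $g\ge7$, the region constructed in \cite{bpn1} reaches the height
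\begin{equation}\label{eqbpn}
1+\frac{\mu-2}g+\frac{(\mu-2)^2}{4g^2}.
\end{equation}
On a general curve, the dual spans of line bundles give points on the continuation of the line $\lambda=1+\frac{\mu-1}g$ (see \cite{bu2,bpn2} and Lemma \ref{l2}). In the other direction, the bound of \cite{fl} for curves on general K3 surfaces implies that, on a very general curve,
\begin{equation}\label{eqfl}
\Lambda_C(\mu)\le1+\frac1g+\frac{g\mu^2}{4(g-1)^2}\qquad(0\le\mu\le g-1).
\end{equation}
So the coefficient of $1/g$ in $\Lambda_C(\mu)$ was known to lie between $\mu-1$ and $1+\mu^2/4$. Our first main theorem shows that the lower value is the correct one. Here, \textit{very general} means outside a countable union of proper closed subvarieties of $\cM_g$.

\begin{theorem}\label{tA}
There is an absolute constant $A$ such that the following statements hold on a very general curve $C$ of genus $g\ge2$.
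\begin{itemize}
\item[(i)] If $\widetilde B(n,d,k)\ne\emptyset$, $k>n$ and $\mu=d/n\ge2$, then
\[d-n\ge\left(1-A\,\frac{\log\mu}{\log g}\right)g(k-n).\]
\item[(ii)] If $g\to\infty$ and $\mu\ge2$ is fixed, or more generally satisfies $\log\mu=o(\log g)$, then
\[\Lambda_C(\mu)=1+(1+o(1))\,\frac{\mu-1}g.\]
\end{itemize}
\end{theorem}

Thus, in this range, the na\"{\i}ve prediction based on the sign of $\beta(n,d,k)$ gives the correct boundary to first order. There is no restriction on the rank, which may be arbitrarily large compared with $g$. For fixed $\mu$, the term $o(1)$ is bounded by a negative power of $g$ (see Remark \ref{r3}(i)). A more precise version, which applies to any Petri curve and involves its hyperbolic systole, will be given as Theorem \ref{t2}. The Petri condition alone is not sufficient (see Example \ref{ex1}).

The proof compares bundles of small slope with bundles whose slope is of the order of $g$. The dual span construction exchanges the ratios $d/n$ and $d/(k-n)$, but it need not preserve semistability; the question of when it does so is the subject of Butler's Conjecture \cite[Conjecture 2]{bu2}. Our second main theorem says that this difficulty disappears if we ask only for inequalities between the ratios.

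\begin{theorem}\label{tB}
Let $C$ be any smooth curve of genus $g\ge2$ and let $a$, $b$ be positive real numbers. The following conditions are equivalent:
\begin{itemize}
\item there exists a non-empty $\widetilde B(n,d,k)$ with $k>n$, $\frac dn\le a$ and $\frac d{k-n}\le b$;
\item there exists a non-empty $\widetilde B(n,d,k)$ with $k>n$, $\frac dn\le b$ and $\frac d{k-n}\le a$.
\end{itemize}
When they hold, they are realised by a generated stable bundle and a stable dual span of that bundle.
\end{theorem}

This will be deduced from a result on twisted BN loci (Theorem \ref{t1}). It has an application to Mercat's conjecture, which we give in Corollary \ref{c2}.

We do not determine the boundary for slopes comparable with a fixed power of $g$, and Theorem \ref{tA} is an asymptotic statement rather than a criterion for the non-emptiness of each individual locus. Proposition \ref{p3} indicates why the second problem is difficult: the boundary at bounded slopes depends, already to first order, on the middle of the BN map.

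Section \ref{back} contains the facts we need about dual span bundles. The reciprocity theorem and its first applications are in section \ref{recip}. In section \ref{systole}, we estimate the number of sections of a stable bundle in terms of the systole. These results are combined in section \ref{boundary}.

We write $\mu(E)$ for the slope of a bundle $E$ and $K_C$ for the canonical line bundle. Logarithms are natural.

\section{Dual span bundles on Petri curves}\label{back}
The curve $C$ is \textit{Petri} if the multiplication map $H^0(L)\otimes H^0(K_C\otimes L^*)\to H^0(K_C)$ is injective for all line bundles $L$. Such curves form a dense Zariski open subset of $\cM_g$ \cite{gi}. The only property of them which we use is that $B(1,d,k)=\emptyset$ whenever $\beta(1,d,k)<0$ and $k>\max\{0,d-g+1\}$.

\subsection{Dual spans of line bundles}
If a subspace $V\subset H^0(E)$ generates $E$, the \textit{dual span} $D_{E,V}$ is defined by the exact sequence
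\begin{equation}\label{eqds}
0\lra D_{E,V}^*\lra V\otimes\cO_C\lra E\lra0.
\end{equation}
It is generated and $h^0(D_{E,V}^*)=0$. If $h^0(E^*)=0$, then $h^0(D_{E,V})\ge\dim V$. We write $D_E$ when $V=H^0(E)$.

The next two lemmas are known (see \cite{bu2} and \cite[Section 2]{bpn2}); the proofs are short and we include them.

\begin{lem}\label{l1}
Let $C$ be a Petri curve and $G$ a generated bundle of rank $m\ge1$ with $h^0(G^*)=0$. Then $\mu(G)\ge1+\frac g{m+1}$.
\end{lem}
\begin{proof}
Since $C$ is a curve, there is a surjection $\cO_C^{m+1}\to G$, whose kernel is $(\det G)^*$. Dualising and using $h^0(G^*)=0$, we get $h^0(\det G)\ge m+1$. Hence $(m+1)(m+g-\deg G)\le g$, which is the stated inequality.
\end{proof}

\begin{lem}\label{l2}
Let $C$ be a Petri curve, $r\ge1$ and $L$ a general line bundle of degree $g+r$. Then $L$ is generated, $h^0(L)=r+1$, $h^1(L)=0$ and $D_L$ is semistable. In particular, $\widetilde B(r,g+r,r+1)\ne\emptyset$.
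\end{lem}
\begin{proof}
If $h^1(L(-p))\ne0$ for some $p\in C$, then $K_C\otimes L^*(p)$ is effective of degree $g-1-r$. Such $L$ depend on at most $g-r$ parameters. For general $L$, we therefore have $h^1(L(-p))=0$ for all $p$, and the assertions about $L$ follow.

The bundle $D_L$ has rank $r$ and slope $1+\frac gr$. Any quotient bundle $G$ of rank $m$ with $0<m<r$ satisfies the hypotheses of Lemma \ref{l1}. So $\mu(G)\ge1+\frac g{m+1}\ge\mu(D_L)$.
\end{proof}

The loci in Lemma \ref{l2} satisfy $d-n=g(k-n)$. They will provide the lower bound in Theorem \ref{tA}(ii).

\subsection{A preliminary bound}
The same bundles give a weak upper bound, which we need as a starting point.

\begin{lem}\label{l3}
Let $C$ be a Petri curve, $r\ge1$ an integer and $F$ a generated semistable bundle with $\mu(F)<1+\frac gr$. Then
\[\frac{h^0(F)}{\rk F}\le1+\frac{\mu(F)}{r+1}.\]
\end{lem}
\begin{proof}
Take $L$ as in Lemma \ref{l2}. Since $\mu(D_L)>\mu(F)$, we have $h^0(D_L^*\otimes F)=0$. Moreover, $L\otimes F$ is a quotient of a direct sum of copies of $L$, so $h^1(L\otimes F)=0$. Tensoring the sequence \eqref{eqds} for $L$ by $F$, we obtain
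\[(r+1)h^0(F)\le h^0(L\otimes F)=(\mu(F)+r+1)\rk F.\qedhere\]
\end{proof}

\section{Reciprocity for twisted BN loci}\label{recip}
In this section, $C$ is an arbitrary smooth curve of genus $g\ge2$.

\subsection{The construction}
Butler \cite{bu1,bu2} studied a subbundle of a kernel bundle by means of the smallest space of sections which carries it (see also \cite{ms}). His purpose was to prove that the kernel bundle is semistable; for recent progress on this by wall-crossing, see \cite{fno}. We use the same construction, but make no attempt to exclude a destabilising subbundle. We show instead that its dual is at least as good, for both ratios, as the dual span would have been.

\begin{theorem}\label{t1}
Let $E_2$ be a stable bundle of rank $n_2$ and slope $\mu_2$. Suppose that $\widetilde B(n,d,k)(E_2)\ne\emptyset$ and $kn_2>n$. Then there exist integers $n'\ge1$, $d'$ and $k'\le k$ with $k'n_2>n'$, and a bundle
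\[D\in B(n',d',k')(E_2^*)\]
which is a quotient of $E_2^{\oplus k'}$, such that the numbers $\delta:=d+n\mu_2$ and $\delta':=d'-n'\mu_2$ satisfy $0<\delta'\le\delta$ and
\begin{equation}\label{eqrec}
\frac{\delta'}{n'}\le\frac{\delta}{kn_2-n},\qquad\frac{\delta'}{k'n_2-n'}\le\frac\delta n.
\end{equation}
\end{theorem}
\begin{proof}
Put $G:=E_2^*$ and, for any bundle $F$, write $\delta(F):=\deg F+\mu_2\rk F$. This is additive in exact sequences and $\delta(G)=0$. By hypothesis, there exist a semistable bundle $E$ of rank $n$ and degree $d$ and a subspace $V\subset\Hom(G,E)$ of dimension $k$. Consider the evaluation sequence
\[0\lra M\lra V\otimes G\lra I\lra0,\]
where $I\subset E$ is the image. Since $V\otimes G$ and $E$ are semistable, we have $0\le\delta(I)\le\frac\delta n\rk I$. As $I\ne0$, it follows that $\delta\ge0$ and $\delta(I)\le\delta$. Hence
\[\delta(M)\ge-\delta,\qquad\rk M\ge kn_2-n>0.\]

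Choose a stable subbundle $N\subset M$ whose slope is maximal among the non-zero subsheaves of $M$, and put $D:=N^*$. Let $n'$ and $d'$ be the rank and degree of $D$, so that $\delta'=-\delta(N)$. The inequality $\mu(N)\ge\mu(M)$ gives the first part of \eqref{eqrec}.

We check next that $\delta'>0$. There is a non-zero homomorphism $N\to G$, so $\delta(N)\le0$, and equality would imply $N\cong G$. Since $G$ is simple, we should then have $N=v\otimes G$ for some non-zero $v\in V$. This is impossible, because $v:G\to E$ is non-zero and $N\subset M$.

Now let $W\subset V$ be the annihilator of the kernel of the natural map $V^*\to\Hom(N,G)$, and put $k':=\dim W$. Then $N$ is a subbundle of $W\otimes G$ and $W^*$ embeds in $\Hom(N,G)=H^0(D\otimes E_2^*)$. So $D\in B(n',d',k')(E_2^*)$ and $D$ is a quotient of $W^*\otimes E_2$. The evaluation sequence for $W$ is
\[0\lra M_W\lra W\otimes G\lra I_W\lra0,\]
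with $N\subset M_W\subset M$ and $0\ne I_W\subset E$. In particular,
\begin{equation}\label{eqrank}
0<\rk I_W\le k'n_2-n'.
\end{equation}
By the choice of $N$, we have $\mu(M_W)\le\mu(N)$. Together with $\delta'>0$ and the semistability of $E$, this gives
\begin{equation}\label{eqchain}
\delta'\le\frac{\delta'}{n'}\rk M_W\le-\delta(M_W)=\delta(I_W)\le\frac\delta n\rk I_W\le\delta.
\end{equation}
The second part of \eqref{eqrec} follows from \eqref{eqrank} and \eqref{eqchain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
The equivalence is the case $E_2=\cO_C$ of Theorem \ref{t1}.

Suppose that the conditions hold. Consider all pairs $(E,V)$, with $E$ stable of some rank $n$ and degree $d$ and $V\subset H^0(E)$ of dimension $k>n$, such that $d\le an$ and $d\le b(k-n)$. Two applications of Theorem \ref{t1} show that such pairs exist. Choose one for which the positive integer $k+d$ is minimal.

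Applying the construction above to $(E,V)$ gives a triple $(n',d',k')$. Applying it again gives a pair of the kind under consideration, with invariants $k''\le k'\le k$ and $d''\le d'\le d$. By minimality, $k'=k$ and $d'=d$. Hence $W=V$ and all the inequalities in \eqref{eqchain} are equalities. The last two give $I=E$ and the first gives $N=M$. So $V$ generates $E$ and $D_{E,V}=N^*$ is stable. It belongs to $B(k-n,d,k)$, which is a locus of the second kind in the statement.
\end{proof}

\subsection{Applications}
The next corollary identifies the amount by which Mercat's inequality can fail.

\begin{cor}\label{c1}
Suppose that $\widetilde B(n,d,k)\ne\emptyset$ with $k>n$, and let $\mu=d/n$. Then $\mu\ge1$ and there exists a generated stable bundle $D$ of positive slope such that
\begin{equation}\label{eqc1}
\frac{h^0(D)}{\rk D}\ge1+\frac{\mu(D)}\mu\qquad\text{and}\qquad\frac{d-n}{k-n}\ge g-\frac{h^1(D)}{\rk D}.
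\end{equation}
\end{cor}
\begin{proof}
A bundle of rank $n$ with more than $n$ sections has a non-zero section vanishing at a given point, so $\mu\ge1$ by semistability. Take $D$ as in Theorem \ref{t1} with $E_2=\cO_C$. The second part of \eqref{eqrec} gives the first inequality. Using this, the first part of \eqref{eqrec} and Riemann-Roch, we have
\begin{align*}
\frac{d-n}{k-n}=\left(1-\frac1\mu\right)\frac d{k-n}&\ge\mu(D)-\frac{\mu(D)}\mu\\
&\ge\mu(D)+1-\frac{h^0(D)}{\rk D}=g-\frac{h^1(D)}{\rk D}.\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{r1}
Suppose that $\mu<2$. Then $h^0(D)/\rk D>1+\mu(D)/2$, so $\mu(D)>2g-2$ by Clifford's Theorem for semistable bundles \cite[Theorem 2.1]{bgn}. Hence $h^1(D)=0$, and we recover the inequality $d-n\ge g(k-n)$ of \cite{bgn,m1} for $k>n$.
\end{rem}

For the second application, suppose that $g\ge4$. The Clifford index of a bundle $E$ is
\[\Cliff(E):=\mu(E)+2-\frac{2h^0(E)}{\rk E}=\Cliff(K_C\otimes E^*).\]
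Following \cite{ln}, let $\Cliff_m(C)$ be the minimum of $\Cliff(E)$ over the semistable bundles of rank $m$ with $h^0(E)\ge2m$ and $\mu(E)\le g-1$. What is now usually called Mercat's conjecture is the assertion that $\Cliff_m(C)=\Cliff_1(C)$ for all $m$; it holds on some curves and fails on others (see \cite[Section 3]{n}). The original conjecture \cite{m3} (see also \cite{ln}) includes a further bound for small slopes, namely \eqref{eqmer} below with $\gamma=\Cliff_1(C)$. This concerns bundles which have too few sections to contribute to the Clifford indices. Nevertheless, it is a consequence of the first assertion.

\begin{cor}\label{c2}
Suppose that $g\ge4$ and that $\Cliff_m(C)\ge\gamma\ge0$ for all $m\ge1$. If $E$ is semistable of rank $n$ and degree $d$ with $1\le\mu(E)\le\gamma+2$, then
\begin{equation}\label{eqmer}
h^0(E)\le n+\frac{d-n}{\gamma+1}.
\end{equation}
\end{cor}
\begin{proof}
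Note that $\gamma\le\Cliff_1(C)\le\lfloor\frac{g-1}2\rfloor\le g-3$. A counterexample gives a non-empty locus $\widetilde B(n,d,n+j)$ with $j>0$ and
\begin{equation}\label{eqcounter}
\frac nd\ge\frac1{\gamma+2},\qquad\frac nd+(\gamma+1)\frac jd>1.
\end{equation}
These conditions are preserved if $n/d$ and $j/d$ are increased. By Theorem \ref{tB}, we may therefore assume that they hold for a stable bundle $E$, generated by a space $V$ of dimension $n+j$, such that $D:=D_{E,V}$ is stable.

If $j>n$, then $h^0(E)>2n$ and $\mu(E)\le\gamma+2\le g-1$. So $\Cliff_n(C)\le\Cliff(E)<\gamma$, a contradiction.

If $j\le n$, then $D$ has rank $j$ and $h^0(D)\ge n+j\ge2j$. By Riemann-Roch and \eqref{eqcounter},
\[h^1(D)\ge n+gj-d>(g-1-\gamma)j\ge2j.\]
So either $D$ or $K_C\otimes D^*$ contributes to $\Cliff_j(C)$, and $\gamma j\le j\Cliff(D)\le d-2n$. It follows that $d\ge2n+\gamma j\ge n+(\gamma+1)j$, contradicting \eqref{eqcounter}.
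\end{proof}

\section{An estimate using the systole}\label{systole}
To use Corollary \ref{c1}, we need to know that $h^0(D)/\rk D$ and $h^1(D)/\rk D$ cannot both be of the order of $g$. This cannot be obtained by specialising to curves on K3 surfaces (see Example \ref{ex1}). We use hyperbolic geometry instead.

Give $C$ its conformal metric of curvature $-1$, which has area $4\pi(g-1)$. Let $\ell(C)$ be the \textit{systole}, that is, the length of a shortest closed geodesic, and put
\begin{equation}\label{eqtau}
\tau(C):=2\log\cosh\frac{\ell(C)}4\ \ge\ \frac{\ell(C)}2-2\log2.
\end{equation}
The method of the following proposition, in which the Bergman kernel is bounded using a large embedded disc, is standard; compare the multiplicity estimates of DeGeorge and Wallach \cite{dw} and, for spinors, \cite{mst}. The point for us is that the resulting bound is independent of the rank.

\begin{prop}\label{p1}
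Let $F$ be a stable bundle of rank $m$ on $C$. Write $u:=h^0(F)/m$, $v:=h^1(F)/m$ and $\theta:=(g-1)/\tau(C)$. Then
\begin{equation}\label{equv}
u\le\theta\exp\left(\frac{u-v}{2\theta}\right),\qquad v\le\theta\exp\left(\frac{v-u}{2\theta}\right).
\end{equation}
In particular, $uv\le\theta^2$.
\end{prop}
\begin{proof}
By Serre duality, it is enough to prove the first inequality. Put $\tau:=\tau(C)$ and $s:=\mu(F)/(g-1)$, so that $1-s=(v-u)/(g-1)$.

By the theorem of Narasimhan and Seshadri \cite{ns}, in the form given by Donaldson \cite{don}, $F$ carries a Hermitian metric whose curvature is a constant multiple of the area form times the identity. The constant depends only on $\mu(F)$ and is proportional to it.

Fix $x\in C$ and choose a universal covering $\pi:\{|z|<1\}\to C$ with $\pi(0)=x$. The area form pulls back to $4(1-|z|^2)^{-2}dA$, where $dA$ is Lebesgue measure. For the induced metric on $K_C$, which has slope $2g-2$, the squared norm of $dz$ is a constant multiple of $(1-|z|^2)^2$. Comparing curvatures, we see that the metric on $\pi^*F$ becomes flat after multiplication by $(1-|z|^2)^{-s}$. So $\pi^*F$ has a holomorphic frame in which a section $f=(f_1,\ldots,f_m)$ has pointwise norm given by
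\[|f|^2=(1-|z|^2)^s\sum_{i=1}^m|f_i(z)|^2.\]

The map $\pi$ is injective on the open hyperbolic disc of radius $\ell(C)/2$ about $0$. This is the disc $|z|<\rho$, where $\rho=\tanh(\ell(C)/4)$ and so $1-\rho^2=e^{-\tau}$. For $f\in H^0(F)$, the mean of $|f_i|^2$ on any circle with centre $0$ is at least $|f_i(0)|^2$. Hence
\[\|f\|_{L^2}^2\ge J\,|f_i(0)|^2,\qquad\text{where }J:=\int_{|z|<\rho}4(1-|z|^2)^{s-2}dA.\]
Substituting $1-|z|^2=e^{-t}$ and using the convexity of the exponential function, we get
\[J=4\pi\int_0^\tau e^{(1-s)t}\,dt\ge4\pi\tau\,e^{(1-s)\tau/2}=4\pi\tau\exp\left(\frac{v-u}{2\theta}\right).\]

Each of the $m$ linear forms $f\mapsto f_i(0)$ on $H^0(F)$ has squared norm at most $1/J$. So, if $\{f^\alpha\}$ is an orthonormal basis of $H^0(F)$, then $\sum_\alpha|f^\alpha(x)|^2\le m/J$. This holds for every $x\in C$. Integrating over $C$ gives $h^0(F)\le4\pi(g-1)m/J$, and the result follows.
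\end{proof}

Curves with large systole exist in every large genus. We need the following statement, which is \cite[Theorem 1.1]{ks}; better constants are obtained in \cite{lp,cai}.

\begin{prop}\label{p2}
For every $c<\frac{19}{120}$, there is a constant $c'$ such that, for all $g\ge2$, some curve $C$ of genus $g$ has $\ell(C)\ge c\log g-c'$.
\end{prop}

\section{The top boundary of the BN map}\label{boundary}
\subsection{The upper bound}
We now give the version of Theorem \ref{tA} for an individual curve.

\begin{theorem}\label{t2}
Let $C$ be a Petri curve of genus $g\ge2$ and write $\tau=\tau(C)$. Suppose that $\widetilde B(n,d,k)\ne\emptyset$, with $k>n$ and $\mu=d/n\ge2$.
\begin{itemize}
\item[(i)] We have
\[\frac{d-n}{k-n}\ge g\left(1-\frac{1+4\log\mu}\tau\right).\]
\item[(ii)] If, in addition, $\tau\ge2\mu(1+4\log\mu)$, then
\[\frac{d-n}{k-n}\ge g\left(1-e^{-\tau/(4\mu)}\right).\]
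\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\tau\ge1$, since otherwise there is nothing to prove. Let $D$ be as in Corollary \ref{c1}, and define $u$, $v$ and $\theta$ as in Proposition \ref{p1} with $F=D$. In view of \eqref{eqc1}, we have to bound $v$ from above.

We first bound $u$ from below. Let $r=\lfloor\mu\rfloor$. Since $\mu(D)>0$, we have
\[u\ge1+\frac{\mu(D)}\mu>1+\frac{\mu(D)}{r+1}.\]
As $D$ is generated and stable, Lemma \ref{l3} shows that $\mu(D)\ge1+\frac gr>\frac g\mu$. Hence
\begin{equation}\label{equ}
u>\frac g{\mu^2}.
\end{equation}

(i) If $u\ge\theta$, then $v\le\theta^2/u\le\theta$. If $u<\theta$, the first inequality in \eqref{equv} gives
\[v\le u+2\theta\log\frac\theta u,\]
and $\theta/u<\mu^2$ by \eqref{equ}. In both cases,
\begin{equation}\label{eqv}
v\le\theta(1+4\log\mu)\le\frac{g(1+4\log\mu)}\tau.
\end{equation}

(ii) Under the additional hypothesis, \eqref{eqv} gives $v\le g/(2\mu)$. By \eqref{eqc1} and Riemann-Roch,
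\[\mu\,(u-1)\ge\mu(D)=(u-1)+g-v.\]
So $(\mu-1)u\ge g-v$, and therefore $(\mu-1)(u-v)\ge g-\mu v\ge g/2$. In particular, $u-v\ge g/(2\mu)$. The second inequality in \eqref{equv} now yields
\[v\le\theta\exp\left(-\frac g{4\mu\theta}\right)\le g\,e^{-\tau/(4\mu)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
(i) Note that $\frac2{13}<\frac{19}{120}$. By Proposition \ref{p2} and \eqref{eqtau}, there exists $g_0$ such that, for $g\ge g_0$, some curve of genus $g$ satisfies
\begin{equation}\label{eqopen}
\tau(C)>\tfrac1{13}\log g.
\end{equation}
The systole is a continuous function on $\cM_g$. So the Petri curves satisfying \eqref{eqopen} form a non-empty subset $\Omega\subset\cM_g$ which is open in the classical topology. For $\mu\ge2$, we have $1+4\log\mu\le6\log\mu$. Theorem \ref{t2}(i) therefore shows that the required inequality holds with $A=78$ for every curve in $\Omega$.

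For each triple $(n,d,k)$, the curves for which $\widetilde B(n,d,k)\ne\emptyset$ form a constructible subset $Z(n,d,k)$ of $\cM_g$, because semistable bundles of fixed rank and degree on curves of genus $g$ form a bounded family. If the triple has $k>n$ and $d\ge2n$ and violates the inequality, then $Z(n,d,k)$ does not meet $\Omega$, so it is not Zariski dense. Removing the closures of these countably many sets proves (i) for $g\ge g_0$. Finally, we increase $A$ so that $A\log2\ge\log g_0$; the inequality is then trivial for $g<g_0$.

(ii) We may assume that $C$ is Petri. Suppose that $\varepsilon:=A\log\mu/\log g<1$. We claim that
\begin{equation}\label{eqtwo}
1+\frac{\mu-1}{g+\mu-1}\le\Lambda_C(\mu)\le1+\frac{\mu-1}{(1-\varepsilon)g}.
\end{equation}
For the upper bound, we need only consider bundles with more sections than their rank. We apply (i) to those with slope in $[2,\mu]$ and Remark \ref{r1} to those with slope less than $2$. For the lower bound, take $r=\lceil g/(\mu-1)\rceil$ in Lemma \ref{l2}. Then $D_L$ has slope $1+\frac gr\le\mu$ and
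\[\frac{h^0(D_L)}r\ge1+\frac1r\ge1+\frac{\mu-1}{g+\mu-1}.\]
This proves \eqref{eqtwo}, from which (ii) follows.
\end{proof}

\begin{rem}\label{r3}
(i) Using Theorem \ref{t2}(ii) in the same way, we see that, for any fixed $\mu_0$ and all sufficiently large $g$, every non-empty $\widetilde B(n,d,k)$ with $k>n$ and $2\le\mu\le\mu_0$ on a very general curve satisfies
\[d-n\ge\left(1-g^{-1/(52\mu)}\right)g(k-n).\]
We have not tried to optimise the constants.

(ii) The slopes $1+\frac gr$ of the bundles in Lemma \ref{l2} are spaced at intervals of about $(\mu-1)^2/g$ near $\mu$. So, when $\mu$ is fixed, the boundary is attained to first order at slopes within $O(1/g)$ of $\mu$.

(iii) The \textit{BN curve}, defined by $\beta(n,d,k)=1$, has the equation $\mu-1=(\lambda-1)\left(1+\frac{g-1}\lambda\right)$. On this curve, $\lambda-1\sim\frac{\mu-1}g$ when $2\le\mu=o(g)$. In the range of Theorem \ref{tA}(ii), it therefore agrees with the top boundary to first order.
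\end{rem}

Since the tensor product of semistable bundles is semistable, we obtain also a bound for the universal twisted loci
\[B^k(\cU_1,\cU_2)=\{(E_1,E_2)\in M(n_1,d_1)\times M(n_2,d_2)\,|\,h^0(E_1\otimes E_2)\ge k\}\]
studied in \cite{bpn1,bpn2}.

\begin{cor}\label{c3}
Let $C$ be a very general curve of genus $g\ge2$. Suppose that $\mu:=\frac{d_1}{n_1}+\frac{d_2}{n_2}\ge2$ and $\varepsilon:=A\log\mu/\log g<1$. If $B^k(\cU_1,\cU_2)\ne\emptyset$, then
\[k\le n_1n_2\left(1+\frac{\mu-1}{(1-\varepsilon)g}\right).\]
\end{cor}

Comparing with \eqref{eqbpn}, we see that, for $2<\mu<4$, the tensor products of \cite{bpn1} reach a height which is $(1+o(1))/g$ below the top boundary of the BN map.

\subsection{Other Petri curves}
Reciprocity works in both directions. It shows that an estimate of the kind obtained in section \ref{systole} is necessary for Theorem \ref{tA}, as well as sufficient.

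\begin{prop}\label{p3}
For a sequence of Petri curves $C$ whose genera $g$ tend to infinity, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $g(\Lambda_C(\mu)-1)\to\mu-1$ for every fixed $\mu\ge2$;
\item[(b)] $\Lambda_C(g-1)=o(g)$.
\end{itemize}
\end{prop}
\begin{proof}
Assume (b) and fix $\mu_0\ge2$. Consider a non-empty $\widetilde B(n,d,k)$ with $k>n$ and $2\le d/n\le\mu_0$, and let $D$, $u$, $v$ be as in the proof of Theorem \ref{t2}. The proof of \eqref{equ} used only the Petri condition, so $u>g/\mu_0^2>\Lambda_C(g-1)$ once $g$ is large. Hence $\mu(D)>g-1$, and $v\le\Lambda_C(g-1)$ by Serre duality. By \eqref{eqc1}, we have $d-n\ge(g-\Lambda_C(g-1))(k-n)$. Now (a) follows as in the proof of \eqref{eqtwo}.

Conversely, suppose that (b) fails. After passing to a subsequence, there is an $\eta>0$ such that each curve carries a semistable bundle $F$ with $\mu(F)\le g-1$ and $h^0(F)\ge(1+\eta g)\rk F$. Apply Theorem \ref{tB} with $a=g-1$ and $b=1/\eta$. We obtain a point $(\mu,\lambda)$ of the BN map with
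\[0<\mu\le\frac1\eta,\qquad\lambda\ge1+\frac\mu{g-1}.\]
By Remark \ref{r1}, $\mu\ge2$. Passing to a further subsequence, we can assume that $\mu$ tends to a limit $\mu_0\ge2$. Then $\liminf g\left(\Lambda_C(\mu_0+\frac12)-1\right)\ge\mu_0$, so (a) fails.
\end{proof}

\begin{ex}\label{ex1}
Let $C$ be a general hyperplane section of a general polarised K3 surface of even genus $g\ge6$. Then $C$ is Petri \cite{laz}, and the restriction of the rank $2$ Lazarsfeld-Mukai bundle shows that $\widetilde B(2,2g-2,\frac g2+2)\ne\emptyset$ (see \cite{v,fl}). For this locus, $d/n=g-1$ and $d/(k-n)<4$. By Theorem \ref{tB}, $C$ carries a non-empty $B(n,d,k)$ with $k>n$, $d<4n$ and $d\le(g-1)(k-n)$. It follows that
\[d-n<\tfrac34(g-1)(k-n).\]
So the conclusion of Theorem \ref{tA} fails for some Petri curves of every large even genus, and it does so in the range $2\le\mu<4$.
\end{ex}

\end{document}
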